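# Attainability of maximum work and sharp bounds on the efficiency at maximum power of minimally nonlinear heat engines with a finite heat source

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the finite-time maximum work problem for a minimally nonlinear irreversible heat engine that discharges a finite hot source into a cold reservoir. The coupling strength, the heat capacity and the temperature dependence of the coefficients are arbitrary, and Onsager symmetry is not assumed. We obtain a necessary and sufficient condition for reaching the reversible efficiency at finite power, and a sharp bound that excludes it for bounded coefficients. The work at maximum power is always at least half of the largest attainable work, and it can be arbitrarily close to all of it. For linear engines with heat leakage we find the sharp upper bound on this work in closed form. It disproves the conjecture of Izumida and Okuda that half the exergy is an upper bound. For tightly coupled nonlinear engines we determine the highest efficiency at maximum power and show that it approaches the reversible value by a cube-root law.

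## 1. Introduction

Irreversible thermodynamics describes a heat engine by a few fluxes and forces, and so gives results that do not depend on the working substance. The engine draws heat $Q_h$ from a source at temperature $T_h$, delivers work $W$ in a time $\tau$, and rejects the remainder at temperature $T_c$. Its efficiency is $\eta=W/Q_h$ and its power is $P=W/\tau$.

The efficiency at maximum power $\eta^*$ is well understood for infinite reservoirs. For linear engines it is at most $\eta_C/2$, where $\eta_C=1-T_c/T_h$, with equality under tight coupling [1]. The minimally nonlinear model adds one quadratic dissipation term to the Onsager relations, and the bound becomes $\eta_C/(2-\eta_C)$ [2].

A finite source cools as it is used, and the available work is its exergy $E$. Finite-time optimization with such a source has long been studied for endoreversible models [3, 4], also with a heat leak [5]. Izumida and Okuda [6] proved that a tightly coupled linear engine delivers $E/2$ at maximum power. They left the non-tight case unsolved and conjectured that $E/2$ is an upper bound there. Wang [7] found a conserved quantity for optimal processes beyond linear response. Yuan, Ma and Sun [8] obtained a power–efficiency relation for linear engines between two finite bodies, to first order in $1/\tau$.

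A related question is whether the reversible efficiency is compatible with finite power. For infinite reservoirs, the second law allows this when Onsager symmetry is broken, in both the linear [9] and the minimally nonlinear model [10]. Markov dynamics with bounded rates forbids it [11]. For a finite source, Ponmurugan [12] showed that a symmetric, tightly coupled, minimally nonlinear engine extracts the whole exergy when its dissipation constant takes a special value. That work obtains a finite duration by cutting off a Fourier relaxation, and treats heat leakage for one assumed form that depends on $\tau$. It leaves asymmetric coefficients and non-Fourier transfer open.

Here we solve the problem of Ref. [12] without these restrictions. The optimization tools are standard: a Hamilton–Jacobi verification argument [4] and Dinkelbach's method for maximizing a ratio [13]. To our knowledge, the resulting criterion and bounds are new, apart from the special cases credited below.

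Section 2 defines the model. Section 3 gives the exact optimum and the criterion for reversible operation, and Section 4 discusses when this criterion can be met. Sections 5 and 6 treat the efficiency at maximum power under non-tight and tight coupling.

## 2. Minimally nonlinear irreversible model

The source has temperature $T\in[T_c,T_h]$ and a continuous heat capacity $C_v(T)>0$. We write $dQ=C_v\,dT$, and integrals over $dQ$ cover the whole interval unless limits are shown. With $\eta_T=1-T_c/T$, the stored heat, the exergy and the reversible efficiency are

$$Q_h=\int dQ,\qquad E=\int\eta_T\,dQ,\qquad \eta_{\max}=E/Q_h. \tag{1}$$

We use the averages $\langle f\rangle=Q_h^{-1}\int f\,dQ$ and $\langle f\rangle_E=E^{-1}\int f\,\eta_T\,dQ$.

The engine obeys the extended Onsager relations [2]

$$J_1=L_{11}X_1+L_{12}X_2,\qquad J_2=L_{21}X_1+L_{22}X_2-r_hJ_1^2. \tag{2}$$

Here $J_1$ is the speed of the engine, $T_cX_1$ is the external force, $J_2$ is the heat current from the source, and $X_2=\eta_T/T_c$. The instantaneous power is $\dot W=-T_cX_1J_1$. The coefficients are Borel functions of $T\in(T_c,T_h]$ with $L_{11}>0$, $L_{21}>0$ and $r_h\ge0$. The sign of $L_{21}$ is a convention.

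We take $u=J_1$ as the control. Eliminating $X_1$ gives

$$J_2=g+au-r_hu^2,\qquad \dot W=\frac{T_c}{L_{11}}\,u\,(L_{12}X_2-u), \tag{3}$$

where $a=L_{21}/L_{11}$ and $g=X_2\det L/L_{11}$ is the heat leak. The entropy production rate, multiplied by $T_c$, is

$$s=\eta_TJ_2-\dot W=\alpha u^2+bu+c, \tag{4}$$

with

$$\alpha=\frac{T_c(1-\xi)}{L_{11}},\qquad b=\frac{\eta_T(L_{21}-L_{12})}{L_{11}},\qquad c=\eta_Tg,\qquad \xi=r_hL_{11}X_2 .$$

The second law, $s\ge0$ for every $u$, is equivalent to

$$\xi\le1,\qquad \det L\ge0,\qquad (L_{12}-L_{21})^2\le4(1-\xi)\det L. \tag{5}$$

We assume Eq. (5) throughout. The dissipation constant on the cold side is $r_c=T_c/L_{11}-r_h$. As in Ref. [12], we allow $r_c<0$, except in Section 6. For symmetric coefficients the coupling strength is $q=L_{21}/\sqrt{L_{11}L_{22}}$, and tight coupling means $q=1$.

A *protocol* is a measurable $u(t)$ together with an absolutely continuous $T(t)\in[T_c,T_h]$ that obeys $C_v\dot T=-J_2$, starts at $T_h$, and first reaches $T_c$ at time $\tau$. Both $J_2$ and $\dot W$ may be negative at times. For every bounded Borel function $m$, the change of variables formula gives

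$$\int_0^\tau m(T)J_2\,dt=\int m\,dQ. \tag{6}$$

Taking $m=\eta_T$, we get

$$W=E-\int_0^\tau s\,dt. \tag{7}$$

We assume that at least one protocol has finite $W$. As in Refs. [6, 12], efficiency and power always refer to the complete discharge.

## 3. Thermodynamic optimization

Fix $T$. For $\mu>0$ define

$$H(\mu)=\max_u\,[\mu J_2-s]=\mu g-c+\frac{(\mu a-b)^2}{4(\alpha+\mu r_h)}. \tag{8}$$

The denominator is positive because $\alpha+\eta_Tr_h=T_c/L_{11}$. The maximum is reached at $u(\mu)=(\mu a-b)/[2(\alpha+\mu r_h)]$, and

$$H'(\mu)=J_2(u(\mu)),\qquad H''(\mu)=\frac{(a\alpha+r_hb)^2}{2(\alpha+\mu r_h)^3}. \tag{9}$$

Thus $H$ is convex. Also $H(0^+)=-\min_u s\le0$, and $H\to\infty$ as $\mu\to\infty$. Hence, for each $\lambda>0$, the equation $H(\mu)=\lambda$ has exactly one positive root,

$$\mu_\lambda=\frac{B+\sqrt{B^2+A\,[4\alpha(c+\lambda)-b^2]}}{A}, \tag{10}$$

where $A=a^2+4r_hg$ and $B=ab+2r_h(c+\lambda)-2\alpha g$.

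Put $u_\lambda=u(\mu_\lambda)$ and $J_\lambda=H'(\mu_\lambda)$. Since $\mu_\lambda J_\lambda=s(u_\lambda)+\lambda$, we have $J_\lambda\ge\lambda/\mu_\lambda>0$. The root $\mu_\lambda$ is increasing and concave in $\lambda$, with $\partial_\lambda\mu_\lambda=1/J_\lambda$. Let $\mu_0$ be its limit as $\lambda\to0$, and define

$$\Phi(\lambda)=\int\mu_\lambda\,dQ. \tag{11}$$

Completing the square in Eq. (8) gives, for every $u$,

$$s+\lambda-\mu_\lambda J_2=(\alpha+\mu_\lambda r_h)(u-u_\lambda)^2. \tag{12}$$

Integrating along any protocol and using Eqs. (6) and (7), we obtain

$$W\le E-\Phi(\lambda)+\lambda\tau. \tag{13}$$

Equality requires $u=u_\lambda(T)$ almost everywhere. Appendix A justifies this step when $\mu_\lambda$ is unbounded. In particular, $\Phi$ is finite.

Because $1/J_\lambda\le\mu_\lambda/\lambda$, the feedback rule $u=u_\lambda(T)$ completes the discharge in finite time, and $\Phi$ can be differentiated under the integral. This protocol has duration and work

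$$\tau_\lambda=\int\frac{dQ}{J_\lambda}=\Phi'(\lambda),\qquad W_\lambda=E-\Phi(\lambda)+\lambda\Phi'(\lambda), \tag{14}$$

so it attains equality in Eq. (13). The constant $\lambda$ corresponds to the first integral of the Euler–Lagrange equation in Refs. [6, 7, 12]. Equation (13) proves that the optimum is global.

Letting $\lambda\to0$ in Eqs. (13) and (14) gives the supremum of the work. Choosing $\lambda$ so that $\Phi(\lambda)=E$ turns Eq. (13) into $W/\tau\le\lambda$. We have proved the following.

**Result 1.** *The largest work obtainable within the time $\tau_\lambda$ is $W_\lambda$. The supremum over all durations is $W_{\sup}=E-\Phi(0)$. If $W_{\sup}>0$, the maximum power $P^*$ is attained by a unique protocol, and*

$$\Phi(P^*)=E,\qquad W^*=P^*\Phi'(P^*),\qquad \eta^*=W^*/Q_h. \tag{15}$$

We now ask when $W=E$. Let $J_{\rm rev}(T)$ be the largest positive value of $J_2$ among controls with $s=0$, and set $J_{\rm rev}=0$ if there is none. The nonnegative quadratic (4) has a zero in exactly two cases.

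**(A)** $\xi=1$ and $\det L=0$. Then Eq. (5) forces $L_{12}=L_{21}$, and $s$ vanishes identically. Hence

$$J_{\rm rev}=\frac{a^2}{4r_h}=\frac{L_{22}X_2}{4}. \tag{16}$$

**(B)** $\xi<1$ and $(L_{12}-L_{21})^2=4(1-\xi)\det L$. The only zero is $u=\ell X_2$, where $\ell=(L_{12}-L_{21})/[2(1-\xi)]$. There $J_2=\dot W/\eta_T$, so

$$J_{\rm rev}=\max\{0,\ \ell\,(L_{12}-\ell)X_2/L_{11}\}. \tag{17}$$

Case (A) is the condition of Ref. [12]. Case (B) is the reversible working point found for infinite reservoirs in Refs. [9, 10].

Suppose a protocol has $W=E$. By Eq. (7), $s=0$ almost everywhere, and therefore $J_2\le J_{\rm rev}$. Equation (6) with $m=\min(1/J_{\rm rev},N)$ gives $\int m\,dQ\le\tau$ for every $N$, and hence $\int dQ/J_{\rm rev}\le\tau$. Conversely, if this integral is finite, running at $J_2=J_{\rm rev}$ completes the discharge in exactly that time with no loss.

**Result 2.** *The reversible efficiency is attained at finite power if and only if*

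$$\tau_{\rm rev}=\int_{T_c}^{T_h}\frac{C_v\,dT}{J_{\rm rev}(T)}<\infty. \tag{18}$$

*The largest power at that efficiency is $E/\tau_{\rm rev}$.*

## 4. Discussion

Result 2 shows that the condition of Ref. [12] is neither necessary nor sufficient for a complete reversible discharge in finite time.

It is not sufficient because, with bounded $L_{22}$, Eq. (16) makes the integral (18) diverge at $T_c$. More generally, if $J_{\rm rev}\propto(T-T_c)^\nu$, the time is finite exactly when $\nu<1$. Fourier's law is the marginal case $\nu=1$.

It is not necessary because case (B) can also work. Take $L_{11}$ and $r_h$ constant with $0<r_hL_{11}\le T_c/2$, so that $r_c>0$ and $\xi<1/2$. Take $L_{12}=2L_{21}$ and $L_{21}^2\propto X_2^{\nu-1}$, and fix $L_{22}$ by the equality in (B). Then $J_{\rm rev}$ lies between two positive multiples of $X_2^\nu$, and Eq. (18) holds for $\nu<1$.

This example has a divergent coefficient, which is unavoidable. Let $\mathcal E(T)=\int_{T_c}^T\eta_{T'}\,dQ$ be the exergy left in the source. By Eq. (3), $\dot W\le T_cL_{12}^2X_2^2/(4L_{11})$. Define the rate

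$$\Lambda=\sup_T\frac{T_cL_{12}^2X_2^2}{4L_{11}\,\mathcal E(T)}. \tag{19}$$

Since $\mathcal E/X_2^2$ is bounded above and away from zero, $\Lambda$ is finite exactly when $L_{12}^2/L_{11}$ is bounded. Along any protocol,

$$\frac{d\mathcal E}{dt}=-\dot W-s\ge-\Lambda\mathcal E-s .$$

Multiplying by $\exp(\Lambda t)$ and integrating gives $E\le\exp(\Lambda\tau)\int_0^\tau s\,dt$.

This estimate cannot be improved. Above some temperature $T_1$, use a type (A) engine with $L_{22}=4\Lambda\mathcal E/(T_cX_2^2)$ and run it at $J_{\rm rev}$. Then $\mathcal E$ decays as $\exp(-\Lambda t)$ and all of its decrease becomes work. Below $T_1$, set $u=0$ and raise $L_{22}$ so that $g$ is a large constant. This leaves $\Lambda$ unchanged and ends the discharge in an arbitrarily short additional time.

**Result 3.** *If $L_{12}^2/L_{11}$ is bounded, then for any $r_h$ and any asymmetry allowed by Eq. (5),*

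$$W\le E\,[1-\exp(-\Lambda\tau)],\qquad P\le\frac{\Lambda Q_h\,\eta}{\ln[\eta_{\max}/(\eta_{\max}-\eta)]}\quad(\eta>0). \tag{20}$$

*These bounds are sharp among engines with given $\Lambda$.*

Thus the reversible operation at finite power found in Refs. [9, 10] with finite coefficients does not survive the complete discharge of a finite source. Results 2 and 3 use only the model and the second law. A microscopic dynamics may impose further restrictions [11].

## 5. Efficiency at maximum power under the non-tight coupling condition

### 5.1 Bounds for arbitrary engines

Assume $W_{\sup}>0$ and write $\eta_{\sup}=W_{\sup}/Q_h$. By Eq. (9), $H''$ is nonincreasing, so $H'$ is concave. It is also nonnegative on $(\mu_0,\mu_\lambda]$. Therefore

$$\lambda=\int_{\mu_0}^{\mu_\lambda}H'\,d\mu\ge\tfrac12(\mu_\lambda-\mu_0)J_\lambda .$$

Dividing by $J_\lambda$ and integrating over $dQ$ gives

$$2\lambda\Psi'(\lambda)\ge\Psi(\lambda),\qquad \Psi=\Phi-\Phi(0). \tag{21}$$

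At $\lambda=P^*$ we have $\Psi=W_{\sup}$, so $2W^*\ge W_{\sup}$.

Equation (21) also says that $\Psi/\sqrt\lambda$ is nondecreasing. Hence, for $\lambda\le P^*$,

$$W_{\sup}-W_\lambda=\Psi-\lambda\tau_\lambda\le W_{\sup}\sqrt{\lambda/P^*}-\lambda\tau_\lambda\le\frac{W_{\sup}^2}{4P^*\tau_\lambda}.$$

With $y=W_\lambda/W_{\sup}$ and $P=W_\lambda/\tau_\lambda$, this reads $4y(1-y)\le P/P^*$. Here $y\ge1/2$, because $\tau_\lambda\ge\tau_{P^*}$ implies $W_\lambda\ge W^*$.

Next we show how large $W^*$ can be. Suppose $r_h>0$ on a set of positive measure. There the heat current has a finite maximum, at $\hat u=a/(2r_h)$. By Eq. (12), $u_\lambda$ minimizes $(s+\lambda)/J_2$ among controls with $J_2>0$. Since $J_\lambda\le J_2(\hat u)$, the loss per unit heat obeys

$$\omega_\lambda\equiv\frac{s(u_\lambda)}{J_\lambda}\le\hat\omega\equiv\frac{s(\hat u)}{J_2(\hat u)}\quad\text{for all }\lambda. \tag{22}$$

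Choose a subset $I$ of positive measure for which $\int_I\hat\omega\,dQ$ is as small as desired. On $I$, replace $L_{ij}$ by $\epsilon L_{ij}$ and $r_h$ by $r_h/\epsilon$. This multiplies all fluxes by $\epsilon$ and leaves $\mu_0$, $\hat\omega$ and $W_{\sup}$ unchanged.

As $\epsilon\to0$, the time needed to cross $I$ diverges, so $P^*\to0$. Outside $I$ we have $\omega_{P^*}\le\mu_{P^*}$, which decreases to $\mu_0$. Consequently

$$\limsup_{\epsilon\to0}\,(E-W^*)\le\Phi(0)+\int_I\hat\omega\,dQ .$$

**Result 4.** *For any leak and any asymmetry,*

$$\tfrac12\eta_{\sup}\le\eta^*\le\eta_{\sup}, \tag{23}$$

*and the optimal protocols with $\lambda\le P^*$ satisfy $\eta\ge\tfrac12\eta_{\sup}\big(1+\sqrt{1-P/P^*}\big)$. If $r_h>0$ on a set of positive measure, a temperature-dependent rescaling of the fluxes brings $\eta^*$ arbitrarily close to $\eta_{\sup}$.*

Tightly coupled linear engines attain both lower bounds [6, 8]. Their power–efficiency curve is therefore the worst case of the whole model, once it is normalized by $P^*$ and $\eta_{\sup}$.

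### 5.2 Linear engines and the conjecture of Izumida and Okuda

Now let $r_h=0$ and $L_{12}=L_{21}$, with $\inf_Tq>0$. Define

$$\delta=\sqrt{1-q^2},\qquad e=\frac{1-\delta}{1+\delta}.$$

The number $e(T)$ is the Kedem–Caplan ratio of the maximum efficiency to the Carnot efficiency [14]. Setting $\mu=2\eta_T\phi$ in Eq. (8) gives

$$H=T_cL_{22}X_2^2\,[q^2\phi^2+\delta^2(2\phi-1)],\qquad H'=L_{22}X_2\,v, \tag{24}$$

where $v=\delta^2+q^2\phi$. The bracket vanishes at $\phi_0=(1-e)/2$. Hence $W_{\sup}=E\langle e\rangle_E$.

Let $\phi(T)>\phi_0$ be the solution of $H=P^*$. Then Eq. (15) becomes

$$\langle\phi\rangle_E=\frac12,\qquad \frac{W^*}{E}=\frac12+\langle f\rangle_E,\qquad f=\frac{\delta^2(\phi-1)}{v}. \tag{25}$$

Conversely, every function $\phi>\phi_0$ with $\langle\phi\rangle_E=1/2$ occurs for some engine. One only has to solve $H=P^*$ for $L_{22}(T)$.

For any constant $n$, substituting $\phi=(v-\delta^2)/q^2$ verifies the identity

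$$f=n^2\phi+\frac{\delta^2(1+n^2)-2n\delta}{q^2}-\frac{(nv-\delta)^2}{q^2v}. \tag{26}$$

Put $n=(1-w)/(1+w)$ with $0<w\le1$, and use $\delta=(1-e)/(1+e)$. Then

$$\frac{1+n^2}{2}+\frac{\delta^2(1+n^2)-2n\delta}{q^2}=\frac{e+w^2/e}{(1+w)^2}.$$

Averaging Eq. (26) now gives

$$\frac{W^*}{E}=\frac{\langle e\rangle_E+w^2\langle e^{-1}\rangle_E}{(1+w)^2}-\left\langle\frac{(nv-\delta)^2}{q^2v}\right\rangle_E. \tag{27}$$

We drop the last term and choose $w=\langle e\rangle_E/\langle e^{-1}\rangle_E$. Together with Eq. (23), this proves the following bounds. Their sharpness is shown in Appendix B.

**Result 5.** *For linear engines with coupling profile $q(T)$,*

$$\frac{\langle e\rangle_E}{2}\ \le\ \frac{\eta^*}{\eta_{\max}}\ \le\ \left(\frac1{\langle e\rangle_E}+\frac1{\langle e^{-1}\rangle_E}\right)^{-1}. \tag{28}$$

*For every source and every profile, both bounds are approached by suitable bounded $L_{22}(T)$. Hence $W^*\le E/2$ holds for all engines with a given profile if and only if $1/\langle e\rangle_E+1/\langle e^{-1}\rangle_E\ge2$.*

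For constant $q$, the upper bound is $e/(1+e^2)=q^2/[2(2-q^2)]\le1/2$. So the conjecture of Ref. [6] is true in this case, and Van den Broeck's formula [1] becomes an upper bound for any finite source.

The model of Ref. [6] allows $q$ to depend on $T$, and in that generality the conjecture is false. Let $e=e_1<1$ on a fraction $\theta$ of the exergy and $e=1$ elsewhere. Then

$$\frac1{\langle e\rangle_E}+\frac1{\langle e^{-1}\rangle_E}=2-\theta\,\frac{(1-e_1)^2}{e_1}+O(\theta^2),$$

which is less than 2 for small $\theta$. With $e_1=\theta^2$ and $\theta\to0$, the upper bound in Eq. (28) tends to 1.

An explicit counterexample with bounded coefficients is the following. Fix $P>0$. Choose $T_1$ so that the range $T>T_1$ holds one sixth of the exergy, and let $Q_1$ be the heat stored below $T_1$. Take

$$\begin{aligned}
q&=\tfrac35,& L_{22}&=\frac{3P}{16\,T_cX_2^2}& &(T>T_1),\\
q&=1,& L_{22}&=\frac{324\,T_cPQ_1^2}{E^2}& &(T<T_1).
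\end{aligned}$$

At $\lambda=P$, Eq. (24) gives $\phi=8/3$ and $f=2/3$ above $T_1$. Below $T_1$ it gives $\mu=E/(9Q_1)$ and $f=0$. Hence $\Phi(P)=8E/9+E/9=E$, so $P^*=P$, and

$$W^*=\Big(\frac12+\frac16\cdot\frac23\Big)E=\frac{11}{18}E>\frac E2. \tag{29}$$

This holds however small $T_h-T_c$ is.

In this example the leaky range is a bottleneck, and the optimal protocol spends work to cross it faster. Such work input is allowed in Ref. [6], whose tight-coupling optimum also consumes work near $T_c$.

## 6. Efficiency at maximum power under the tight coupling condition

Finally, consider symmetric, tightly coupled engines with $r_h>0$ and $r_c\ge0$. Then $g=b=c=0$. Such an engine is described by two independent functions,

$$K=\frac{a^2}{4r_h},\qquad k=\frac{\alpha}{r_h}=k_0+\frac{r_c}{r_h},\qquad\text{where } k_0=\frac{T_c}{T}.$$

Here $K(T)$ is the largest possible heat current. Put $p=P^*/(4K)$ and $z=\sqrt{p/(k+p)}$. At $\lambda=P^*$, Eq. (10) and the relation $\omega=\mu-\lambda\partial_\lambda\mu$ give

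$$\mu=2p+2\sqrt{p(k+p)}=\frac{2kz}{1-z},\qquad \omega=kz=\frac{k\mu}{2k+\mu}. \tag{30}$$

Since $\mu/2-\omega=p(1+z)$, Eq. (15) becomes

$$\langle\mu\rangle=\eta_{\max},\qquad \eta^*=\eta_{\max}-\langle\omega\rangle=\frac{\eta_{\max}}2+\langle p(1+z)\rangle. \tag{31}$$

We maximize $\eta^*$ over engines whose contrast $\sup K/\inf K$ is at most $\Gamma$, and call the optimum $\eta^*_\Gamma$.

First, lower $k$ to $k_0$ at fixed $K$. This lowers $\Phi$ and so raises $P^*$. The quantity $p(1+z)$ increases with $p$ and decreases with $k$. Hence $r_c=0$ is optimal, and we set $k=k_0$ from now on.

For $\Gamma=1$, $p$ is constant and $\langle k_0\rangle=1-\eta_{\max}\equiv\bar k$. Let $\bar p$ solve $\mu(\bar p,\bar k)=\eta_{\max}$. The corresponding $z$ is $\bar z=\eta_{\max}/(2-\eta_{\max})$. Since $\mu$ is strictly concave in $k$, Jensen's inequality gives $p>\bar p$. Since $z$ is convex in $k$ and increasing in $p$, we also have $\langle z\rangle>\bar z$. Thus

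$$\eta_1^*>\frac{\eta_{\max}}2+\bar p(1+\bar z)=\eta_{\max}-\bar k\bar z=\frac{\eta_{\max}}{2-\eta_{\max}}.$$

For $\Gamma>1$, any admissible profile has $p_1\le p(T)\le p_2=\Gamma p_1$ for some $p_1$. Let subscripts 1 and 2 denote values at $p_1$ and $p_2$. By continuity there is a temperature $T_1$ for which the two-step profile

$$\tilde p=p_2\quad(T>T_1),\qquad \tilde p=p_1\quad(T<T_1) \tag{32}$$

also has $\langle\mu\rangle=\eta_{\max}$. The engine with $K=P^*/(4\tilde p)$ then has the same maximum power.

At each $T$, Eq. (30) shows that $\omega$ is concave in $\mu$, with chord slope

$$\kappa(T)=\frac{\omega_2-\omega_1}{\mu_2-\mu_1}=\frac{(1-z_1)(1-z_2)}2 .$$

This slope decreases with $T$. The concave function $\omega-\kappa(T_1)\mu$ is therefore smallest at $p_2$ for $T>T_1$ and at $p_1$ for $T<T_1$. Averaging shows that $\tilde p$ has no larger $\langle\omega\rangle$ than $p$.

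For a two-step profile, Eq. (31) determines $p_1$ continuously from $T_1\in[T_c,T_h]$, so a best $T_1$ exists. Appendix C evaluates the optimum for large $\Gamma$.

**Result 6.** *For every source and every $\Gamma$, the optimum $\eta^*_\Gamma$ is attained with $r_c=0$ and a two-step $K(T)$ whose lower value lies at the hot end. It satisfies $\eta^*_\Gamma>\eta_{\max}/(2-\eta_{\max})$, and as $\Gamma\to\infty$,*

$$\eta_{\max}-\eta^*_\Gamma\ \sim\ \frac32\left(\frac{\eta_{\max}\,T_c\,\big\langle\sqrt{T_c/T}\big\rangle^2}{2\,T_h\,\Gamma}\right)^{1/3}. \tag{33}$$

The bound $\eta_C/(2-\eta_C)$ of Ref. [2] therefore does not extend to a finite source by replacing $\eta_C$ with $\eta_{\max}$. The extension fails even for constant $K$.

The extremal engines have bounded coefficients and positive entropy production. Their maximum power scales as $\Gamma^{1/3}$ at fixed $\inf K$ and as $\Gamma^{-2/3}$ at fixed $\sup K$, so there is no conflict with Result 3. A bottleneck does not increase the work obtainable in a given time. It moves the point of maximum power towards the reversible end of the trade-off.

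## 7. Conclusion

We have reduced the finite-time optimization of a minimally nonlinear engine with a finite source to the single function $\Phi(\lambda)$, for any coupling and asymmetry. The reversible efficiency is attained at finite power exactly when Eq. (18) holds. This completes the criterion of Ref. [12] and covers the asymmetric and non-Fourier cases left open there. For bounded coefficients, the sharp bound (20) excludes such operation.

The half-exergy theorem of Ref. [6] extends to the whole model as a lower bound: the work at maximum power is at least half of the largest attainable work. Half the exergy is not an upper bound, even for linear engines, for which Eq. (28) gives the exact range. Tightly coupled nonlinear engines approach the reversible efficiency at maximum power, and Eq. (33) gives the best possible rate.

Our argument relies on the state being a single temperature. The corresponding exact bounds for two finite bodies are not addressed here.

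## Appendix

### A. Proof of Eq. (13) for unbounded $\mu_\lambda$

Let $m_N=\min(\mu_\lambda,N)$. Then $s+\lambda-m_NJ_2\ge0$. For $J_2\ge0$ this follows from Eq. (12), and for $J_2<0$ it follows from $s\ge0$. For a protocol with finite $W$, Eqs. (6) and (7) give

$$\int_0^\tau(s+\lambda-m_NJ_2)\,dt=E-W+\lambda\tau-\int m_N\,dQ .$$

Let $N\to\infty$, using Fatou's lemma on the left and monotone convergence on the right. This gives

$$\int_0^\tau(\alpha+\mu_\lambda r_h)(u-u_\lambda)^2\,dt\le E-W+\lambda\tau-\Phi(\lambda),$$

which proves Eq. (13) and its equality condition.

### B. Sharpness of Eq. (28)

If $e=1$ almost everywhere, both bounds equal $1/2$. Otherwise $w<1$. In what follows $f$ is bounded, since $-1\le f\le\delta^2/q^2$.

For the upper bound, the condition $nv=\delta$ gives

$$\phi_{\rm opt}=\frac{(1-e)(e+w)}{2e(1-w)},\qquad \langle\phi_{\rm opt}\rangle_E=\frac{1-w-\langle e\rangle_E+w\langle e^{-1}\rangle_E}{2(1-w)}=\frac12 .$$

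We have $\phi_{\rm opt}\ge\phi_0$, with equality only where $e=1$. The profile $\phi=(1-\epsilon)\phi_{\rm opt}+\epsilon/2$ exceeds $\phi_0$ and has mean $1/2$, so it is realizable. As $\epsilon\to0$, the last term of Eq. (27) tends to zero by bounded convergence.

For the lower bound, take $\phi=\phi_0+\epsilon$ outside a short interval. On that interval let $\phi$ be the large constant that makes $\langle\phi\rangle_E=1/2$. Let both $\epsilon$ and the length of the interval tend to zero. Then $f\to-\phi_0$ almost everywhere, and $W^*/E\to\frac12-\langle\phi_0\rangle_E=\frac12\langle e\rangle_E$.

In both constructions, $L_{22}$ is unbounded only as $T\to T_c$. Replace it by a fixed constant on $(T_c,T_c+\epsilon')$. The contributions of this interval to $\Phi$ and $\Phi'$ vanish with $\epsilon'$, locally uniformly in $\lambda>0$, both before and after the replacement. By Eq. (15), $P^*$ and $W^*$ converge. Bounded coefficients therefore suffice.

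### C. Proof of Eq. (33)

Consider any family of two-step engines with $p_1\to0$ and $p_2\to\infty$. Since $T_c/T_h\le k_0\le1$, Eq. (30) gives, uniformly in $T$,

$$\mu_1\to0,\qquad \mu_2\sim4p_2,\qquad \omega_1\sim\sqrt{k_0p_1},\qquad \omega_2\sim k_0 .$$

By Eq. (31), the fraction of the heat stored above $T_1$ is asymptotic to $\eta_{\max}/(4p_2)$. Hence $T_1\to T_h$, and

$$\langle\omega\rangle\sim\sqrt{p_1}\,\big\langle\sqrt{k_0}\big\rangle+\frac{\eta_{\max}T_c}{4T_h\Gamma p_1}. \tag{34}$$

The minimum of the right side over $p_1$ is the right side of Eq. (33). It is reached at $p_1\propto\Gamma^{-2/3}$, so that $p_2\propto\Gamma^{1/3}$. For large $\Gamma$ this choice has $\langle\mu_1\rangle<\eta_{\max}<\langle\mu_2\rangle$, and so it is realized by some $T_1$. This proves the upper estimate for $\eta_{\max}-\eta^*_\Gamma$, and shows that $\langle\omega\rangle\to0$ for the optimal engines.

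For those engines, the inequality $\langle\omega\rangle\ge\langle\omega_1\rangle$ forces $p_1\to0$. Moreover $\omega=\mu(1-z)/2$ and $z\le z_2(T_h)$, so

$$\langle\omega\rangle\ge\tfrac12\eta_{\max}\,[1-z_2(T_h)].$$

This forces $p_2\to\infty$. Equation (34) therefore applies to the optimal engines as well, and gives the matching lower estimate.
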